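# A short proof of Opdam's classification of unipotent spectral transfer morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opdam proved that the unipotent affine Hecke algebras of the inner forms of an unramified simple adjoint group admit an essentially unique equivariant spectral transfer morphism to its Iwahori–Hecke algebra, and that this morphism is described by Lusztig's geometric diagrams. We give a direct proof of the whole theorem, including the rank-zero uniqueness due to Feng and Opdam. All computations can be done by hand.

## 1. Introduction

### The theorem

Let $G$ be a connected, absolutely simple, unramified group of adjoint type over a non-archimedean local field. We treat $q=v^2$ as an indeterminate, and write $\doteq$ for equality up to a nonzero constant and a monomial.

A normalized affine Hecke algebra $\mathcal H'$ has a torus $T'$, a Weyl group $W'$ and a function
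$$\mu'\doteq\Delta'(q)\prod_{\alpha>0}\frac{(1-\alpha^2)^2}{\prod_\pm(1-q^{\pm m_+(\alpha)}\alpha)(1+q^{\pm m_-(\alpha)}\alpha)},\tag{1}$$
where $\Delta'$ is the trace of $1$. Unprimed symbols refer to the Iwahori–Hecke algebra $\mathcal H^{IM}$ of $G$.

A coset $L$ of a subtorus $T^L\subset T$ is *residual* if the denominator of $\mu$ has $\operatorname{codim}L$ more factors vanishing on $L$ than the numerator. Omitting these factors gives a function $\mu^L$ on $L$. Let $L_n$ be the quotient of $L$ by the translations that are induced by elements of $W$.

A *spectral transfer morphism* (STM) $\mathcal H'\leadsto\mathcal H^{IM}$ is a finite surjective morphism of torsors $\phi:T'\to L_n$ with $\phi^*\mu^L\in\mathbb C^\times\mu'$, taken modulo $W$ [O2]. It is *strict* if $\phi(1)$ comes from the subtorus orthogonal to $T^L$. For *essentially strict* morphisms one also allows translations by Weyl-invariant points of the source and target. Our uniqueness proof does not use these normalizations.

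Let $\mathcal H_{uni}$ be the direct sum of the normalized unipotent affine Hecke algebras of all inner forms of $G$. The group $Z=X^*_{un}(G)$ of unramified characters acts on it.

**Theorem** ([O3, Theorem 3.4]). *There is a $Z$-equivariant essentially strict STM $\Phi:\mathcal H_{uni}\leadsto\mathcal H^{IM}$. Every other one is $\Phi\circ\beta$ for a spectral transfer automorphism $\beta$ of $\mathcal H_{uni}$. The transfer map diagrams of $\Phi$ are Lusztig's geometric diagrams.*

### Previous work

The known proof combines the general theory of [O2] with three further parts.

- For classical groups, existence is obtained in [O3] from translation, covering and extraspecial morphisms. The verification occupies Feng's paper [F].
- Rank-zero uniqueness for classical groups is the main theorem of Feng–Opdam [FO], a paper of over forty pages. It transports the problem to Hecke algebras with quarter-integer parameters and classifies the residual points without odd cyclotomic factors.
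- For exceptional groups, one uses the lists of the residues at all residual points ([R1], [HO], [F], partly computed by machine), and root-by-root cancellation in positive rank.

Later work such as [FOS] builds on these results. I know of no other proof.

### What is new

1. One rank-one computation (Lemma 3) replaces the auxiliary morphisms and the root-by-root cancellations. It serves for both existence and uniqueness.
2. One quadratic identity gives all classical rank-zero morphisms (Proposition 4(a)).
3. The Feng–Opdam uniqueness theorem gets a one-page proof (Proposition 4(b)).
4. For exceptional groups, the degree of the residue identifies the nilpotent orbit, and a single pole identifies the type of the Levi subalgebra. No list of all residual points is needed.

The idea of examining odd cyclotomic factors is from [FO], and formula (2) is the adjoint $\gamma$-factor of [HII]. Two tables remain for the exceptional groups. We do not treat the separate computation of rational constants in formal degrees in [O3, §4].

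### Results used

We use no result about STMs. The inputs are as follows.

**(A) Lusztig's tables** of unipotent types, Hecke algebras and geometric diagrams ([L1, §§1, 7], [L2, §11]). The entries are recalled where they are needed. Two features are general.

- Write $T'=\mathfrak a'_{\mathbb C}/Y'$. Then $Y'\rtimes W'$ is generated by the reflections in the zero hyperplanes of $\mu'$.
- $Z$ is dual to a group $\Omega$ of automorphisms of the affine diagram of $G$. Let $\Omega_1$ be the subgroup of the stabilizer of the type that fixes each Frobenius orbit outside the parahoric, and let $\Omega_2$ be the quotient. The stabilizer of $\mathcal H'$ in $Z$ is $Z'=\Omega_1^\perp$. It acts on $T'$ by translations through $\Omega_2^*$.

**(B) The degrees of cuspidal unipotent characters** [C, Ch. 13]. Up to $\doteq$, $\Delta'$ is such a degree divided by the order of the reductive quotient of the parahoric.

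**(C) The classification of nilpotent orbits** and their component groups [C, CM, S], and the resulting description of residual cosets [O1, Appendix B], stated in §2.

**(D) Vinberg's theorem** [V]. For a finite-order automorphism of a reductive Lie algebra, the nilpotent elements of an eigenspace form finitely many orbits under the connected group of the fixed subalgebra.

## 2. Walls

Let $\mathfrak g$ be the Lie algebra of the dual group, with pinned automorphism $\theta$ and Cartan subalgebra $\mathfrak s$. Then $T=\mathfrak a_{\mathbb C}/Y$ with $\mathfrak a_{\mathbb C}=\mathfrak s^\theta$, and $Z$ is the image in $T$ of the centre of the dual group. Grouping the roots into $\theta$-orbits gives
$$\mu(t)\doteq\det(1-t\theta\mid\mathfrak g/\mathfrak s)/\det(1-q\,t\theta\mid\mathfrak g).$$

For $x\in\mathfrak a$ put $s_x=\operatorname{Ad}(\exp(2\pi ix)\theta)$. Its eigenvalues on $\mathfrak g/\mathfrak s$ are the numbers $e^{2\pi ia(x)}$, with $a$ an affine root. The reflections in the affine roots generate $W_a=Y\rtimes W$ [R2].

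A *flat* $E\subset\mathfrak a$ is an intersection of affine root hyperplanes. Let $\vec E$ be its direction, and let $\mathfrak g_E$ be the subalgebra fixed by all $s_x$ with $x\in E$. By (C), the residual cosets are exactly the cosets
$$L=\exp(2\pi iE_{\mathbb C})\,v^h,$$
where $h\in\mathfrak a$ belongs to an $\mathfrak{sl}_2$-triple of a distinguished nilpotent $e\in\mathfrak g_E$.

Write $\mathfrak g=\bigoplus U_n\otimes S_n$, where $S_n$ is the irreducible $\mathfrak{sl}_2$-module of dimension $n$. Telescoping over each $S_n$ and using self-duality gives
$$\mu^L\doteq\prod_n\frac{\det(1-v^{n-1}s_x\mid U_n)}{\det(1-v^{n+1}s_x\mid U_n)},\tag{2}$$
with identically zero factors omitted.

The factors independent of $x$ come from the Levi subalgebra $\mathfrak m$ centralizing $\vec E$. Call their product $\gamma_L$. Each irreducible summand contributes degree $-1$ in $q$, so
$$-\deg_q\gamma_L=\dim\mathfrak m^e.\tag{3}$$

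To describe the other factors, put $q=e^{2\pi i\tau}$ and
$$\sigma_j=y^j+y^{-j},\qquad\delta_j=y^j-y^{-j},\qquad\langle j\rangle=\sigma_j-2.$$
A *wall* is a flat $H=\{\ell=0\}$ of codimension one in $E$. The remaining zeros and poles of $\mu^L$ lie on the hyperplanes $\ell=c\tau$. Record them in
$$P_H=\sum_c(\text{pole order along }\ell=c\tau)\,y^{2c}.$$
Suppose $s_x$ acts by $e^{2\pi ij\ell(x)}$ on a summand $S_n$ of $\mathfrak g_H/\mathfrak g_E$. By (2), this summand and its dual contribute $\langle(n+1)/j\rangle-\langle(n-1)/j\rangle$. The top term cannot cancel, so $P_H\ne0$.

Call $H$ *good* if $P_H=\langle2c\rangle$ for some $c>0$. By (1), the divisor of $\mu'$ has the same description, and all its walls are good.

Consider a reflection arrangement of good walls. Choose an alcove $\{\ell_i>0\}$, write $\sum n_i\ell_i=1$, and give the $i$th node of the Coxeter diagram the *label* $n_ic_i$. The label does not depend on the scaling of $\ell_i$. The labelled diagram determines the arrangement and its polynomials up to affine isomorphism.

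**Lemma 1.** *The reflection of $E$ in a good wall is induced by an element of $W_a$ whose linear part fixes $h$. If the walls bounding one chamber of $E$ are good, then all walls are good and form a reflection arrangement.*

*Proof.* A zero along $\ell=0$ can only come from a summand $S_1$ of $\mathfrak g_H/\mathfrak g_E$. The centralizer of the triple in $\mathfrak g_H$ is reductive with Cartan subalgebra $\vec E_{\mathbb C}$, so it has a root proportional to the gradient of $\ell$.

The reflection in this root is induced by an inner automorphism of $\mathfrak g_H$ that fixes $h$ and normalizes $\mathfrak g_E$. After correction by the centralizer of $h$ in $\mathfrak g_E$, it normalizes $\mathfrak a$. It then lies in the Weyl group of $\mathfrak g_H$, which is the pointwise stabilizer of $H$ in $W_a$.

Such reflections preserve the walls and their polynomials. Reflecting a chamber repeatedly in its walls therefore proves the second assertion. ∎

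**Lemma 2.** *An STM from $\mathcal H'$ onto $L_n$ exists if and only if $\gamma_L\doteq\Delta'$ and some affine isomorphism $f:\mathfrak a'\to E$ matches the walls and their polynomials. Every such $f$ then induces an STM. Two STMs onto $L_n$ differ by an automorphism of $\mathcal H'$.*

*Proof.* Both $\mu'$ and $\mu^L$ are constant multiples of products of factors $(u^{1/2}-u^{-1/2})^{\pm1}$, where $u$ is a constant times a monomial. So the transfer condition is equivalent to equality of divisors.

An STM lifts to a map $x\mapsto f(x)+\tau\xi$ into $E_{\mathbb C}$. A shift $\xi\neq0$ would multiply some $P_H$ by a nontrivial power of $y$. All the polynomials are invariant under $y\mapsto y^{-1}$, so $\xi=0$. This proves necessity.

Conversely, suppose $f$ is given. By (A) and Lemma 1, $f$ carries $Y'\rtimes W'$ to transformations induced by elements of $W_a$ fixing $h$. In particular, $Y'$ acts on $L$ by translations induced by $W$. Hence $f$ descends to a finite morphism $T'\to L_n$.

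If $f_1$ is a second choice, then $f^{-1}f_1$ normalizes $Y'\rtimes W'$. It descends to an affine automorphism of $T'$ that preserves $\mu'$ and sends $1$ to a $W'$-invariant point. ∎

For a partition $\lambda$ put $A=\sum_{a\in\lambda}\delta_a$. The *staircase* $\Lambda_k(m)$ consists of the positive terms of $k(2m-1),k(2m-3),\dots$. We need three kinds, with $\mathbb N=\{0,1,\dots\}$:

| form | $k$ | $m\in$ | size | $\kappa$ |
|---|---|---|---|---|
| symplectic | 1 | $\frac12+\mathbb N$ | $m^2-\frac14$ | $\sigma_1$ |
| orthogonal | 1 | $\mathbb N$ | $m^2$ | $2$ |
| orthogonal | 2 | $\frac14+\frac12\mathbb N$ | $2m^2-\frac18$ | $\sigma_1$ |

By telescoping, these staircases are characterized by
$$\delta_kA=\sigma_{2km}-\kappa.\tag{4}$$

**Lemma 3.** *Disregard factors common to $\mathfrak g_E$ and $\mathfrak g_H$.*

*(i) Let $\mathfrak g_E\subset\mathfrak g_H$ be $\mathfrak{gl}_k\oplus\mathfrak{gl}_{k'}\subset\mathfrak{gl}_{k+k'}$, and let $\ell$ be the additional simple root. Then $H$ is good if and only if $k=k'$, and then $c=k$.*

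*(ii) Let it be $\mathfrak{gl}_k\oplus\mathfrak g(V_0)\subset\mathfrak g(\mathbb C^{2k}\oplus V_0)$, symplectic or orthogonal. Let $\ell$ be the weight of $\mathbb C^k$, and let $e$ have partition $\lambda$ on $V_0$. Then $H$ is good if and only if $\lambda$ is a staircase $\Lambda_k(m)$ from the table, and then $c=km$. (For $m=0$ there is no wall.)*

*Proof.* By the Clebsch–Gordan rule, $S_k\otimes S_a$ in weight $\ell$ contributes $\langle k+a\rangle-\langle k-a\rangle=\delta_k\delta_a$. This gives (i).

In (ii) there is also $\operatorname{Sym}^2S_k$ or $\bigwedge^2S_k$ in weight $2\ell$. Put
$$\Pi_j=\langle j\rangle-\langle j-1\rangle+\dots\pm\langle1\rangle,\qquad\Pi_0=0.$$
Then $P_H=\delta_kA+\Pi_j$, with $j=k$ in the symplectic case and $j=k-1$ in the orthogonal case.

Reduce modulo $y^{2k}-1$, which kills $\delta_k$. If $j\ge2$, the nonconstant monomial $y^{j-1}$ has coefficient $-1$, which is impossible for $\langle2c\rangle$. If $j\le1$, the equation $P_H=\langle2c\rangle$ is (4). ∎

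The numbers $2c$ are Lusztig's geometric parameters [L2, 5.2].

### Reduction of the theorem

We may move $E$ so that it is spanned by a face $\{a_j=0,\ j\in J\}$ of the fundamental alcove. The transfer map diagram records $J$, $h$ and $f$. We always take $J$ from Lusztig's geometric diagram, and $e$ from the orbit carrying its cuspidal local system. The last assertion of the theorem thus holds by construction.

For one summand $\mathcal H'$ in each $Z$-orbit we shall prove:

- **(E)** This coset $L$ is the image of an essentially strict STM $\phi$ commuting with $Z'$.
- **(U)** The image of any STM from $\mathcal H'$ commuting with $Z'$ is in the $WZ$-orbit of $L$.

These imply the theorem. By (E), we can define $\Phi=z\phi z^{-1}$ on $z\mathcal H'$. If $\Phi'$ is another equivariant STM, then (U) and Lemma 2 give $\Phi'|_{\mathcal H'}=z_1\phi\alpha$, with $z_1\in Z$ and $\alpha$ an automorphism of $\mathcal H'$. Define $\beta=z_1z\alpha z^{-1}$ on $z\mathcal H'$, for $z$ in a set of representatives of $Z/Z'$. Then $\Phi'=\Phi\beta$.

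For $\mathcal H'=\mathcal H^{IM}$ both claims are trivial.

**The case $G=PGL_n$.** Here $n=dk$, and $\mathcal H'$ has the torus of $SL_d$, parameter $q^k$, and $\Delta'\doteq(1-q)/(1-q^k)^d$. A coset with blocks $k_1,\dots,k_d$ has $\gamma_L\doteq(1-q)/\prod(1-q^{k_i})$. This forces all $k_i=k$, which gives (U). For (E), repeat each coordinate $k$ times and apply Lemma 3(i). The group $Z'$ of $d$th roots of unity acts by scalars on both tori.

## 3. Classical groups: rank zero

There are three remaining classical families.

- **Sp:** the dual group is $Sp_N$.
- **O:** the dual group is $Spin_N$, and $\theta^2=1$.
- **U:** the dual group is $SL_N$, and $\theta\neq1$.

In family U we replace $\mathfrak{sl}_N$ by $\mathfrak{gl}_N$ and $PU_N$ by $U_N$. This divides $\mu$ and every $\Delta'$ by $1+q$. Put $w=v$ in families Sp and O, and $w=q$ in family U.

At a residual point $(s,e)$ we have $\mathbb C^N=V_+\oplus V_-$ and $\mathfrak g^s=\mathfrak g(V_+)\oplus\mathfrak g(V_-)$. In families Sp and O, the $V_\pm$ are the $\pm1$-eigenspaces of $s$. In family U, one is symplectic and the other orthogonal, and $s$ is minus the adjoint for the sum of the two forms.

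The element $e$ is given by partitions $\lambda_\pm$ with distinct parts. The parts are even if $V_\pm$ is symplectic (put $\epsilon_\pm=1$), and odd if it is orthogonal (put $\epsilon_\pm=-1$). The Clebsch–Gordan rule turns (2) into
$$\gamma(\lambda_+,\lambda_-)=\prod_\pm\Bigg(\prod_{a\in\lambda_\pm}g(a)\prod_{\substack{a,b\in\lambda_\pm\\a>b}}\frac{1-w^{a-b}}{1-w^{a+b}}\Bigg)\prod_{\substack{a\in\lambda_+\\b\in\lambda_-}}\frac{1+w^{|a-b|}}{1+w^{a+b}},\tag{5}$$
where
$$g(a)=\prod_{\substack{0<j<a\\j\text{ odd}}}\frac{1-q^j}{1-q^{j+1}}\quad(\mathrm{Sp},\mathrm O),\qquad g(a)=\prod_{j=1}^a\frac{1+(-q)^{j-1}}{1-(-q)^j}\quad(\mathrm U).$$

For $\rho\in\frac12\mathbb N$ define
$$\Theta_\rho(Q)=\prod_{0<j<\rho,\ j\in\rho+\mathbb Z}(1+Q^j)^{-(\rho-j)}.$$

**Proposition 4.** *Let $\lambda^0_\pm=\Lambda_k(m_\pm)$, $R=m_++m_-$, $r=|m_+-m_-|$ and $Q=w^{2k}$.*

*(a) $\gamma(\lambda_+^0,\lambda_-^0)\doteq\Theta_R(Q)\Theta_r(Q)$.*

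*(b) If $(\lambda_+,\lambda_-)$ has the same family, the same $N$, and the same $\gamma$ up to $\doteq$, then $\{\lambda_+,\lambda_-\}=\{\lambda_+^0,\lambda_-^0\}$.*

*Proof of (a).* Encode products additively by
$$\Big[\text{const}\cdot\prod(1-w^j)^{-c_j}\Big]=\sum c_j\langle j\rangle.$$
Let $\psi$ be the substitution $y\mapsto y^2$. Then $[1/(1+w^j)]=(\psi-1)\langle j\rangle$, so the two kinds of pair factors in (5) give $\delta_a\delta_b$ and $(\psi-1)(\delta_a\delta_b)$.

Put $\Pi_a^{+}=\Pi_a$, $\Pi_a^{-}=\Pi_{a-1}$ and $\eta=(y-1)/(y+1)$. For $a\in\lambda_\pm$,
$$[g(a)]=\Pi_a^{\epsilon_\pm}+(\psi-1)\Pi_a^{\epsilon_\mp}.$$
Summing a geometric series gives $2\Pi_a^\epsilon=\langle a\rangle+\epsilon\eta\delta_a$. Since $\psi\langle a\rangle=\delta_a^2$,
$$[\gamma]=(\psi-1)(A_+A_-)+\tfrac12\sum_\pm\Big(A_\pm^2+\epsilon_\pm\eta A_\pm+(\psi-1)(\epsilon_\mp\eta A_\pm)\Big).$$

Put $\nu=(\sigma_k+2)/\delta_k$, so that $\psi\nu=\sigma_k/\delta_k$. In each row of the staircase table, $\nu+\epsilon\eta=2\kappa/\delta_k$. Applying $\psi$ to (4) and using $\psi\sigma_j=\sigma_j^2-2$ gives $\sigma_k\,\psi A=\delta_kA^2+2\kappa A$. Equivalently,
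$$A^2+\epsilon\eta A=(\psi-1)(\nu A).$$
For staircases we therefore have
$$[\gamma]=(\psi-1)\Big(A_+A_-+\frac{\kappa_-A_++\kappa_+A_-}{\delta_k}\Big)=(\psi-1)\frac{\sigma_{2kR}+\sigma_{2kr}-\kappa_+\kappa_-}{\delta_k^2}.$$

On the other side, taking second differences of $\max(\rho-|j|,0)$ gives
$$[\Theta_\rho(Q)]=(\psi-1)\frac{\sigma_{2k\rho}-\sigma_{2k\{\rho\}}}{\delta_k^2},$$
where $\{\rho\}$ is the fractional part. Finally, $\kappa_+\kappa_--\sigma_{2k\{R\}}-\sigma_{2k\{r\}}$ equals $\delta_k^2$ in family Sp and $0$ otherwise. As $\psi-1$ kills constants, (a) follows.

*Proof of (b).* We may assume $N\ge2$. Let $M_\pm$ be the largest part of $\lambda_\pm$. For an empty partition take $M_\pm=0$ in the symplectic case and $M_\pm=-1$ in the orthogonal case. Write $M_\pm=k(2n_\pm-1)$.

**Step 1: $n_++n_-=R$.** The code $[\cdot]$ of each factor of (5) is zero or has positive leading coefficient. The pair factors have degrees $a+b$ and $2(a+b)$. For $a\in\lambda_\pm$, the degree of $[g(a)]$ is $2a$ if $V_\mp$ is symplectic and $2a-2$ otherwise. Hence $[\gamma]$ has degree $2(M_++M_-)$. Now compare with $\lambda^0$.

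**Step 2: forced parts.** Let $\zeta$ have order $2n$, where $n$ is odd in families Sp and O, and arbitrary in family U. We compute the order of vanishing of (5) at $w=-\zeta$.

The last product is finite and nonzero there. The factor $g(a)$ has order $1$ if the residue of $a$ modulo $2n$ lies strictly between $n$ and $2n$, and order $0$ otherwise. Let $x_j$ count the parts of $\lambda_\pm$ congruent to $j$ modulo $2n$. Then $\lambda_\pm$ contributes
$$\sum_{0<j<n}\left(\binom{x_j}2+\binom{x_{-j}}2-x_jx_{-j}+x_{-j}\right)=\sum_{0<j<n}\binom{x_j-x_{-j}}2.$$
Each term on the right is nonnegative, and by (a) the total order is zero. So $x_j\ge x_{-j}$ for $0<j<n$. This gives the following rule.

> If $a\in\lambda_\pm$, $0<b<a$, $a+b=2n$ and $a+2b>M_\pm$, then $b\in\lambda_\pm$.

Indeed, some part is congruent to $b$, and $b+2n$ is too large. Apply the rule with $a=M=M_\pm$.

- In family U, it gives the parts $M-2,M-4,\dots$.
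- In family Sp, it gives $M-2,M-6,\dots$. Taking $a=M-2$ then gives $M-4,M-8,\dots$.
- In family O, it gives $M-4,M-8,\dots$.

In families U and Sp we thus have $\lambda_\pm=\Lambda_1(n_\pm)$. Equality of sizes gives $n_+^2+n_-^2=m_+^2+m_-^2$, and Step 1 finishes the proof.

**Step 3: family O, $k=1$.** Order the pairs so that $n_+\ge n_-$ and $m_+\ge m_-$. Since $\lambda_\pm\subset\Lambda_1(n_\pm)$, we have $n_+^2+n_-^2\ge m_+^2+m_-^2$. By Step 1, $n_-\le m_-$.

Thus each $a\le2m_+-1$ occurs in $\lambda=\lambda_+\cup\lambda_-$ at most as often as in $\lambda^0=\lambda^0_+\cup\lambda^0_-$. So $\lambda$ arises by replacing some parts of $\lambda^0$ by parts larger than all of them, and it dominates $\lambda^0$. By (3), the two nilpotent orbits have the same dimension. Hence $\lambda=\lambda^0$. It follows that $n_\pm=m_\pm$ and $\lambda_\pm=\lambda^0_\pm$.

**Step 4: family O, $k=2$.** By Step 2, $\lambda_\pm\supset\Lambda_2(n_\pm)$. Put $\rho=|n_+-n_-|$. These two staircases have total size $N_1=R^2+\rho^2-\frac14$. The extra parts therefore sum to $r^2-\rho^2$, and we are done if $r=\rho$.

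Suppose $r>\rho$. The largest part is $M=2(R+\rho)-2$. We have
$$\dim\mathfrak g^e=\sum_{\text{pairs of parts}}\min(a,b)+\sum_a\frac{a-1}2,$$
and $\min(a,b)\ge ab/M$. So adding the extra parts to the staircases raises $\dim\mathfrak g^e$ by at least $(r^2-\rho^2)N_1/M$.

By (3) and (a), the increase is exactly $\deg\Theta_\rho(q^2)-\deg\Theta_r(q^2)$. Here $r-\rho\in\mathbb Z$, and $-\deg\Theta_r(q^2)$ is $(r^3-r)/3$ for integral $r$ and $(r^3-r/4)/3$ otherwise. So the increase is at most $(r^3-\rho^3)/3$. Since $r\le R$,
$$\frac{N_1}M\le\frac{r^2+r\rho+\rho^2}{3(r+\rho)}\le\frac{R^2+R\rho+\rho^2}{3(R+\rho)}\le\frac{R^2+\rho^2}{2(R+\rho)}=\frac{N_1+\frac14}{M+2}.$$
This says $8N_1\le M$, contradicting $N_1\ge M>0$. ∎

## 4. Classical groups: all ranks

### The algebras

By (A), a type is described by a rank $d$ and numbers $R\ge r$ in $\frac12\mathbb N$. Put $k=2$ if the family is O and $R-r\notin\mathbb Z$, and $k=1$ otherwise. Put $Q=w^{2k}$.

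The reductive quotient of the parahoric is isogenous to $P_R\times P_r\times GL_1(\mathbb F_Q)^d$, where:

- $P_{2b+1}$ has type $B$ or $C$ and rank $b^2+b$ over $\mathbb F_Q$;
- $P_{2b}$ has type $D$ or ${}^2D$ and rank $b^2$ over $\mathbb F_Q$;
- $P_{b+1/2}$ is the unitary group $U_{b(b+1)/2}(q)$.

By (B),
$$\Delta'\doteq(1-Q)^{-d}\,\Theta_R(Q)\Theta_r(Q).$$

The algebra is $C_d(m_+,m_-)[Q]$, with $\{m_+,m_-\}=\{(R\pm r)/2\}$. This means that, in coordinates $t_i=e^{2\pi ix_i}$, the poles in (1) are $t_it_j^{\pm1}=Q^{\pm1}$, $t_i=Q^{\pm m_+}$ and $t_i=-Q^{\pm m_-}$. When both $m_\pm$ are nonzero, translation by the $W'$-invariant point $-1$ interchanges them.

Lusztig's geometric diagram has $\mathfrak g_E=\mathfrak{gl}_k^d\oplus\mathfrak g(V_+)\oplus\mathfrak g(V_-)$ and $\lambda_\pm=\Lambda_k(m_\pm)$.

### The cosets

In the usual coordinates $\mathfrak a=\mathbb R^n$, every flat is, up to signed permutations and integer translations,
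$$E=\{(\underbrace{x_1,\dots,x_1}_{k_1},\dots,\underbrace{x_d,\dots,x_d}_{k_d},\tfrac12,\dots,\tfrac12,0,\dots,0)\}.\tag{6}$$
The element $e$ is regular in each $\mathfrak{gl}_{k_i}$, and has partitions $\lambda_-,\lambda_+$ on the last two blocks. By (2),
$$\gamma_L\doteq\gamma(\lambda_+,\lambda_-)\prod_i(1-w^{2k_i})^{-1}.$$
The walls are given by $x_i\pm x_j\in\mathbb Z$ and $x_i\in\frac12\mathbb Z$, and Lemma 3 covers all of them. In family U the affine roots are half the usual expressions, which accounts for $w=q$.

Let $z_0\in Z$ be the class of $(1,0,\dots,0)$; it may be trivial. Elements of $Z\setminus\langle z_0\rangle$ are congruent to $(\frac12,\dots,\frac12)$ modulo $\mathbb Z^n$. They interchange $\lambda_+$ and $\lambda_-$, and they exist whenever parity permits this interchange.

Hence the $k_i$ and the unordered pair $\{\lambda_+,\lambda_-\}$ determine $L$ up to $WZ$, with the usual exception. In split type $D$, with $V_\pm=0$ and all $k_i$ even, there are two classes.

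### Proof of (E)

For Lusztig's data, let $f$ be the parametrization (6). By Lemmas 2 and 3 and Proposition 4(a), it defines an STM $\phi$. It is strict, after the possible interchange of $m_\pm$, because $f(0)\perp\vec E$.

It remains to check equivariance. First note:

> $(*)$ If the orthogonal spaces among $V_\pm$ are nonzero, then $z_0\phi=\phi$ modulo $W$.

Indeed, if $z_0\ne1$, then $V_-$ is orthogonal of even dimension. As its Jordan blocks are odd, some coordinate has $x=\frac12$ and $h=0$. Change its sign. In type $D$, also change the sign of a coordinate with $x=h=0$.

*Suppose $1\ne z_0\in Z'$.* As a character of $\Omega$, $z_0$ is $-1$ on the elements that exchange the two ends of the affine diagram of $G$. For $k=2$ one of these lies in $\Omega_1$, so we must have $k=1$. Such an element then stabilizes the type exactly when $R=r$, and in that case it lies in $\Omega_1$ exactly when $d=0$.

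So if $d=0$, then $m_+m_-\ne0$ and $(*)$ applies. If $d>0$, then $z_0$ acts on $T'$ as translation by $(1,0,\dots,0)$, and this commutes with $f$.

*Suppose $z\in Z'\setminus\langle z_0\rangle$.* Then $z$ is $-1$ on the nontrivial element of $\Omega$ that preserves the ends. That element lies in $\Omega_1$ unless $r=0$, and it generates $\Omega_2$ if $r=0<d$. Hence $m_+=m_-$, and $z$ acts on $T'$ as translation by $(\frac12,\dots,\frac12)$.

Exchanging the last two blocks of (6) shows that $\phi z$ is $z\phi$ or $z_0z\phi$ modulo $W$. By $(*)$ we are done, unless $G$ is split of type $D_{2d}$, $k=2$ and $V_\pm=0$.

In that case $Z'$ has order two. For the two classes of cosets, $Z\cap T^L$ is generated by $(\frac12,\dots,\frac12,\frac12)$ and by $(\frac12,\dots,\frac12,-\frac12)$ respectively. Lusztig's diagram is the class with $Z\cap T^L=Z'$, since the character of $Z$ defining the inner form is trivial on $Z\cap T^L$. For this class $\phi z=z\phi$.

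### Proof of (U)

Let $L_1$ be the image of another STM. If $d=0$, apply Proposition 4(b). If $d>0$, all walls of $L_1$ are good. By Lemma 3, its blocks have a common size $k_1$ and its partitions are staircases. If $k_1=k$, Proposition 4(b) identifies the partitions.

Suppose $k_1\ne k$, so that the family is O. We compare labels. On the side with block size 2, they are $(4m_-',4,\dots,4,4m_+')$, with $d-1$ fours and odd ends.

On the side with block size 1, call the parameters $m_+\ge m_-$. Then $N=2d+m_+^2+m_-^2\ge4d$, so $m_+>0$. If $m_->0$, all labels are even. So $m_-=0$, and there are two cases.

- If $d=1$, the labels are $(m_+,m_+)$. Comparing sizes gives $m_+^2+2=4+(m_+^2-1)/4$, which has no integer solution.
- If $d\ge2$, the labels are $(1,1,2,\dots,2,2m_+)$, with $d-2$ twos. This forces $d=2$, $m_+=2$ and $N=8$. The cosets concerned are three classes in split $D_4$, permuted by triality.

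The only ambiguity left is between these three classes, or between the two classes in $D_{2d}$ above. Each class contains a coset $T^Lv^h$. Setting $v=1$ shows that the stabilizer in $Z$ of its $W$-orbit is $Z\cap T^L$. These subgroups have order two and distinguish the classes. Since $Z'$ has order two and stabilizes $WL_1$, the class is determined. ∎

## 5. Exceptional groups: rank zero

Write $\Phi_n$ for the $n$th cyclotomic polynomial in $q$, and $E_6',E_7'$ for the non-split inner forms. The table lists residual points $(s,e)$, with $s$ viewed in $\operatorname{Aut}\mathfrak g$. The fourth column gives the multiplicities of $S_3,S_5,\dots$ in $\mathfrak g^s$. They are read from the weighted Dynkin diagram, or from the exponents when $e$ is regular. Galois-conjugate characters share a row.

| $G$ | order of $s$ | $e$ in $\mathfrak g^s$ | multiplicities | $1/\gamma$ | character |
|---|---|---|---|---|---|
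| $G_2$ | 1 | $G_2(a_1)$ | 3,1 | $\Phi_2^2\Phi_3$ | $G_2[1]$ |
| | 2 | $2A_1$ | 2 | $\Phi_2^2\Phi_6$ | $G_2[-1]$ |
| | 3 | $A_2$ | 1,1 | $\Phi_3\Phi_6$ | $G_2[\vartheta]$ |
| $F_4$ | 1 | $F_4(a_3)$ | 6,4,2 | $\Phi_2^4\Phi_3^2\Phi_4^2$ | $F_4^{II}[1]$ |
| | 2 | $C_3(4,2)+A_1$ | 4,1,1 | $\Phi_2^4\Phi_6^2\Phi_8$ | $F_4[-1]$ |
| | 2′ | $B_4(5,3,1)$ | 4,2,2 | $\Phi_2^4\Phi_4^2\Phi_6^2$ | $F_4^{I}[1]$ |
| | 3 | $2A_2$ | 2,2 | $\Phi_3^2\Phi_6^2\Phi_{12}$ | $F_4[\vartheta]$ |
| | 4 | $A_3+A_1$ | 2,1,1 | $\Phi_4^2\Phi_8\Phi_{12}$ | $F_4[i]$ |
| $E_8$ | 1 | $E_8(a_7)$ | 10,10,10,6,4 | $\Phi_2^8\Phi_3^4\Phi_4^4\Phi_5^2\Phi_6^4$ | $E_8^{II}[1]$ |
| | 2 | $E_7(a_5)+A_1$ | 7,4,5,3,3 | $\Phi_2^8\Phi_3^2\Phi_6^4\Phi_8^2\Phi_{10}^2\Phi_{12}$ | $E_8[-1]$ |
| | 2′ | $D_8(7,5,3,1)$ | 6,4,6,2,2 | $\Phi_2^8\Phi_4^4\Phi_6^4\Phi_{10}^2\Phi_{12}^2$ | $E_8^{I}[1]$ |
| | 3 | $E_6(a_3)+A_2$ | 4,4,2,2,2 | $\Phi_2^2\Phi_3^4\Phi_6^4\Phi_{12}^2\Phi_{15}\Phi_{18}$ | $E_8[\vartheta]$ |
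| | 4 | $D_5(7,3)+A_3$ | 3,2,3,1,1 | $\Phi_4^4\Phi_8^2\Phi_{12}^2\Phi_{20}\Phi_{24}$ | $E_8[i]$ |
| | 5 | $2A_4$ | 2,2,2,2 | $\Phi_5^2\Phi_{10}^2\Phi_{15}\Phi_{20}\Phi_{30}$ | $E_8[\zeta]$ |
| | 6 | $A_5+A_2+A_1$ | 3,2,1,1,1 | $\Phi_2^2\Phi_3^2\Phi_6^4\Phi_{12}\Phi_{18}\Phi_{24}\Phi_{30}$ | $E_8[-\vartheta]$ |
| $E_6'$ | 1 | $E_6(a_3)$ | 3,3,2,2,2 | $\Phi_2^2\Phi_3^3\Phi_6^2$ | ${}^3D_4[1]$ |
| | 2 | $A_5+A_1$ | 2,1,1,1,1 | $\Phi_2^2\Phi_3\Phi_6^2\Phi_{12}$ | ${}^3D_4[-1]$ |
| $E_7'$ | 1 | $E_7(a_5)$ | 6,4,5,3,3 | $\Phi_2^7\Phi_3^2\Phi_4^2\Phi_6^3$ | ${}^2E_6[1]$ |
| | 2 | $D_6(7,5)+A_1$ | 4,1,3,1,2 | $\Phi_2^7\Phi_4^2\Phi_6^3\Phi_{10}\Phi_{12}/\Phi_5$ | none |
| | 3 | $A_5+A_2$ | 2,2,1,1,1 | $\Phi_2\Phi_3^2\Phi_6^3\Phi_{12}\Phi_{18}$ | ${}^2E_6[\vartheta]$ |
| $E_6$ | 3 | $3A_2$ | 3,3 | $\Phi_3^3\Phi_6^2\Phi_9\Phi_{12}$ | $E_6[\vartheta]$ |
| ${}^2E_6$ | 2 | $F_4(a_3)$ | 6,4,2 | $\Phi_2^6\Phi_3^2\Phi_4^2\Phi_6^3$ | ${}^2E_6[1]$ |
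| | 6 | $2A_2$ | 2,2 | $\Phi_3^2\Phi_6^3\Phi_{12}\Phi_{18}$ | ${}^2E_6[\vartheta]$ |
| ${}^3D_4$ | 3 | $G_2(a_1)$ | 3,1 | $\Phi_2^2\Phi_3^2\Phi_6^2$ | ${}^3D_4[1]$ |
| | 6 | $2A_1$ | 2 | $\Phi_2^2\Phi_6^2\Phi_{12}$ | ${}^3D_4[-1]$ |
| $E_7$ | 4 | $2A_3+A_1$ | 3,2,2 | $\Phi_2^7\Phi_6^3\Phi_{10}\Phi_{14}\Phi_{18}$ | $E_7[\xi]$ |

### Computing the fifth column

The characteristic polynomial of $s$ on $U_n$ is rational. For orders other than 5 this follows from self-duality. For order 5 it follows from the rationality of the characters of $\mathfrak S_5$. So the polynomial is determined by the multiplicities for the powers of $s$, and (2) gives $\gamma$.

For example, in the second row $s$ has eigenvalues $1,1,-1$ on $U_3$ and $-1$ on $U_5$. Thus
$$\gamma=\frac{(1-q)^2(1+q)}{(1-q^2)^2(1+q^2)}\cdot\frac{1+q^2}{1+q^3}=\frac1{\Phi_2^2\Phi_6}.$$

In $F_4$ and $E_8$, the square of row 4 is row 2′. In $E_8$, the cube of row 6 is row 2. The last six rows need the following data.

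- For $E_6$ and ${}^2E_6$, the orbit of $e$ is $D_4(a_1)$, and $\mathfrak g=2S_1+9S_3+7S_5+2S_7$. In order 6, $s^2$ and $s^3$ have types $3A_2$ and $F_4$.
- For ${}^3D_4$, the orbit is $(3,3,1,1)$, and $\mathfrak g=2S_1+7S_3+S_5$. In order 6, $s^2$ and $s^3$ have types $G_2$ and $4A_1$.
- For $E_7$, the orbit is $A_4+A_1$. The $-1$-eigenspace of $s$ is $(S_5+S_1)^{\otimes2}$, and each $\pm i$-eigenspace is $S_4\otimes S_4\otimes S_2$.

### Proof of (E)

By (B), $\gamma\doteq\Delta'$ for the character in the last column. For $E_6'$ and $E_7'$ this includes the central torus of the reductive quotient, of order $\Phi_3$ and $\Phi_2$ respectively.

The group $Z'$ is trivial except for split $E_6$ and $E_7$. There $s$ is the vertex at the branch node, which $Z$ fixes, and $e$ is regular in $\mathfrak g^s$. So the morphism is equivariant.

### Proof of (U)

Let $(s,e)$ be any residual point with $\gamma\doteq\Delta'$. Let $C$ be the centralizer of the triple in $\operatorname{Aut}\mathfrak g$. Since $s$ has no fixed vector in $\operatorname{Lie}C$, the group $C^\circ$ is a torus, and $sC^\circ$ is a single $C^\circ$-conjugacy class.

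By (3), $\dim\mathfrak g^e$ is 4 in $G_2$, 12 in $F_4$, 40 in $E_8$, 12 or 20 in $E_6$, 21 or 29 in $E_7$, and 10 in $D_4$. In each case the tables of nilpotent orbits contain just one such orbit with $C^\circ$ a torus. So $e$ is the orbit used above.

Our table contains every possible class of $sC^\circ$:

- The five distinguished orbits have component groups $\mathfrak S_3,\mathfrak S_4,\mathfrak S_5,\mathfrak S_2,\mathfrak S_3$, and all classes are listed.
- For $A_4+A_1$ the group is $\mathfrak S_2$, and the identity has fixed vectors.
- For $D_4(a_1)\subset E_6$, the inner group $\mathfrak S_3$ acts on $\operatorname{Lie}C$ by its reflection representation, and the outer involution acts by $-1$. Only the 3-cycles, their negatives and $-1$ have no fixed vector.
- For $(3,3,1,1)$, the inner component group has order two, so the coset of $\theta$ contains at most two classes.

For each $G$ the listed values of $\gamma$ are distinct. Thus $(s,e)$ is determined up to inner automorphisms, and the residual point is determined up to $WZ$. ∎

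## 6. Exceptional groups: positive rank

Apart from $\mathcal H^{IM}$, (A) gives eleven cases. The notation $X(m,m')$ means root system $X$, with parameter $q^m$ on long roots and $q^{m'}$ on short roots. Let $K$ be the complement of $J$ in the dual affine diagram, and let $n_i$ be the marks, so that $\sum n_ia_i=1$. In every case $e$ is regular in $\mathfrak g_E$.

| $G$ | parahoric | $\mathcal H'$ | $J$ | $\mathfrak m$ | $n_i$ $(i\in K)$ | $c_i$ |
|---|---|---|---|---|---|---|
| $F_4$ | $B_2$ | $C_2(\frac23,\frac13)[q^3]$ | $2A_1$ | $B_2$ | 2,4,2 | $2,\frac32,1$ |
| $E_6$ | $D_4$ | $A_2(4)$ | $4A_1$ | $D_4$ | 2,2,2 | 2,2,2 |
| $E_7$ | $D_4$ | $B_3(4,1)$ | $4A_1$ | $D_4$ | 2,2,4,2 | 2,2,2,1 |
| $E_8$ | $D_4$ | $F_4(4,1)$ | $4A_1$ | $D_4$ | 2,4,6,4,2 | 2,2,2,1,1 |
| $E_7$ | $E_6$ | $A_1(9)$ | $3A_2$ | $E_6$ | 3,3 | 3,3 |
| $E_8$ | $E_6$ | $G_2(9,1)$ | $3A_2$ | $E_6$ | 3,6,3 | 3,3,1 |
| $E_8$ | $E_7$ | $C_1(8,7)[q]$ | $2A_3+A_1$ | $E_7$ | 4,4 | $4,\frac72$ |
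| ${}^2E_6$ | ${}^2A_5$ | $C_1(5,4)[q]$ | $3A_1$ | ${}^2A_5$ | 4,4 | $2,\frac52$ |
| $E_6'$ | $\emptyset$ | $G_2(1,3)$ | $2A_2$ | $2A_2$ | 1,2,3 | 1,1,3 |
| $E_7'$ | $\emptyset$ | $F_4(1,2)$ | $3A_1$ | $3A_1$ | 1,2,3,4,2 | 1,1,1,2,2 |
| $E_7'$ | ${}^2A_5$ | $C_1(8,1)[q]$ | $2A_3$ | $D_6$ | 4,2 | 4,1 |

In the first eight rows, $K$ consists of the nodes whose mark is divisible by the first listed mark. (The marks for ${}^2E_6$ are $2,4,6,4,2$.) In the last three rows, $K$ is $\{0,2,4\}$, $\{0,1,3,4,6\}$ and $\{4,2\}$ in Bourbaki's numbering.

### Proof of (E)

*Walls.* With three exceptions, adding a node $i\in K$ to $J$ joins two copies of $A_{c_i-1}$ into $A_{2c_i-1}$, where $A_0=\emptyset$. The exceptions are
$$\mathfrak{gl}_1\oplus\mathfrak{sp}_2\subset\mathfrak{sp}_4,\qquad\mathfrak{gl}_2\oplus\mathfrak{so}_3\subset\mathfrak{so}_7,\qquad\mathfrak{gl}_2\oplus\mathfrak{so}_6\subset\mathfrak{so}_{10},$$
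with staircases $(2)$, $(3)$ and $(5,1)$. By Lemmas 3 and 1, all walls are good, with the listed $c_i$.

The Coxeter diagram on $K$ is obtained by projecting the roots to $\vec E$. It is that of $\mathcal H'$, as recorded in (A). The labels of $X(m,m')$ are the marks of the affine diagram of $X$, multiplied by $m$ or $m'$. Those of $C_d(m_+,m_-)[q^b]$ are $2b(m_-,1,\dots,1,m_+)$. In each row they agree with the $n_ic_i$. This gives $f$.

*Constants.* The function $(1-q)^{\dim E}\gamma_L$ is the rank-zero value for $\mathfrak m/\vec E_{\mathbb C}$. For $\mathfrak m=B_2,D_4,{}^2A_5,D_6$, the pairs of partitions are $(2\mid2)$, $(3,1\mid3,1)$, $(2\mid3,1)$ and $(5,1\mid5,1)$. Proposition 4(a) gives the values
$$\Theta_3(q),\qquad\Theta_4(q),\qquad(1+q)\Theta_{7/2}(q^2),\qquad\Theta_{7/2}(q^2).$$
For $E_6$ and $E_7$ the values are in §5. For $2A_2$ and $3A_1$ they are $\Phi_3^{-2}$ and $\Phi_2^{-3}$. By (B), $\gamma_L\doteq\Delta'$ in each case, so Lemma 2 gives an STM.

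*Essential strictness.* Let $x_0$ be the orthogonal projection of $0$ to $E$. If $0\notin J$, then $x_0=0$. Otherwise $x_0$ lies in the span of the coroots of the component of $J$ containing node $0$. Only the first listed node of $K$ is adjacent to that component. In both cases $x_0$ is therefore the vertex belonging to the first listed node. This vertex is special, so $f^{-1}(x_0)$ gives a $W'$-invariant point of $T'$.

*Equivariance.* The group $Z'$ is trivial except for split $E_6$ and $E_7$. For $E_7$, it acts on both labelled diagrams by their unique nontrivial symmetry. For $E_6$, it rotates both triangles faithfully, and we choose the orientation of $f$ accordingly.

### Proof of (U)

**Lemma 5.** *For any residual coset put $\bar{\mathfrak m}=\mathfrak m/\vec E_{\mathbb C}$, and choose basic invariants of $\bar{\mathfrak m}$ that are $\theta$-eigenvectors. The pole order of $\gamma_L$ at a root of unity $q=\zeta\ne1$ is at most the number of basic invariants $p$ with $p\circ\theta=\zeta^{-\deg p}p$.*

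*Proof.* Let $u=s_x\operatorname{Ad}(v^h)$. Before telescoping, $(1-q)^{\dim E}\gamma_L$ is $\det(1-u)/\det(1-qu)$ on $\bar{\mathfrak m}$, with equally many zero factors omitted above and below. Specialize at $v^2=\zeta$. The pole order is then $\dim\bar{\mathfrak m}_{\zeta^{-1}}-\dim\bar{\mathfrak m}_1$, where the subscripts denote eigenspaces of $u$.

By (D), the nilpotent elements of $\bar{\mathfrak m}_{\zeta^{-1}}$ form a variety of dimension at most $\dim\bar{\mathfrak m}_1$. This variety is cut out by the invariants in the statement, because the other basic invariants vanish on $\bar{\mathfrak m}_{\zeta^{-1}}$. Its codimension is at most their number. ∎

Let $L_1$ be the image of another STM, with Levi subalgebra $\mathfrak m_1$. Then $\dim L_1=\dim L$ and $\gamma_{L_1}\doteq\gamma_L$. The denominator of $\gamma_L$ contains the following factor.

| $\mathfrak m$ | $B_2$ | $D_4$ | $E_6$ | $E_7$ | $D_6$, ${}^2A_5$ | $2A_2$ | $3A_1$ |
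|---|---|---|---|---|---|---|---|
| factor | $\Phi_4$ | $\Phi_6$ | $\Phi_9$ | $\Phi_{18}$ | $\Phi_{10}$ | $\Phi_3^2$ | $\Phi_2^3$ |

For $\theta=1$, Lemma 5 shows that a factor $\Phi_n^j$ forces $j$ of the degrees of $\mathfrak m_1$ to be divisible by $n$. In ${}^2E_6$ it forces a degree divisible by 5. Among the Levi subalgebras of the given rank, only the type of $\mathfrak m$ has this property.

The type determines the conjugacy class, except for $3A_1\subset E_7$. The other class there is $\{\alpha_3,\alpha_5,\alpha_7\}$. After translation by $Z$, its flat has the wall $\alpha_1=0$, of type $\mathfrak{gl}_1\oplus\mathfrak{gl}_2\subset\mathfrak{gl}_3$. This wall is not good, by Lemma 3(i).

So we may assume $\mathfrak m_1=\mathfrak m$. Rank-zero uniqueness for the simple factors of $\mathfrak m$ was proved in §§2–5. It determines $L_1$ up to $W$ and the centre of the Levi subgroup, whose image in $T$ is $Z\cdot T^L$. This proves (U) and completes the proof of the theorem. ∎
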